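\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\begin{document}

\title{Elementary abelian subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Broughton--Wootton enumeration of elementary
abelian subgroups of the mapping class group up to conjugacy. The splitting
theorem and the unramified classification are read off from one lemma on Dehn
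twists. The totally ramified actions are counted by an explicit formula, valid
for every prime and every number of branch points.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus $\sigma\geq2$ and write
$\mathcal{M}_{\sigma}$ for its mapping class group. This paper concerns the
subgroups of $\mathcal{M}_{\sigma}$ isomorphic to $\Fp^{w}$, with $p$ prime,
taken up to conjugacy. Broughton and Wootton \cite{BW} showed how to enumerate
them. An action splits into an unramified part and a totally ramified part, the
first has a normal form, and the possibilities for the second can be counted.
We give a short proof of all three statements, in which the counting procedure
becomes a formula.

Theorem \ref{th-split} and Corollary \ref{cor-count} are the splitting theorem
and its counting corollary \cite[Theorem 8, Corollary 9]{BW}. Section
\ref{sec-unram} proves the unramified normal form, which
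\cite[Theorem 3.1]{BW} quotes from earlier work. Both rest on one observation:
the textbook proof of Witt's theorem can be carried out with Dehn twists on the
punctured quotient surface, although the intersection form there is degenerate.
No generating set for a mapping class group is needed. Section \ref{sec-ram}
counts totally ramified actions with $r$ branch points. In \cite{BW} this
requires the subgroups of the symmetric group $\Sigma_{r}$, their
representations, the resulting stabilizers and normalizers, and a M\"{o}bius
inversion. Here it is a sum over cycle types. The primes $p\leq r$, left in
\cite{BW} to direct computation, are included.

We do not treat the partial results of \cite{BW} on abelian groups that are not
elementary. The M\"{o}bius inversion also sorts the totally ramified classes by
stabilizer, a refinement that the enumeration does not need and that our
formula does not provide.

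The closest earlier work on the classification is that of Costa and Natanzon
\cite{CN}, whose Theorem 15 is a dual form of Proposition \ref{pr-inv} below.
The use of the rank of an alternating form as the invariant is theirs. Their
proof first handles free actions, by extending an isometry, lifting it from
$Sp(2\rho,\Fp)$ to $Sp(2\rho,\mathbb{Z})$, and realizing the lift by a
homeomorphism. A second argument reduces the ramified case to the free one, and
the branching data are left uncounted. Working on the punctured surface from
the start removes the lifting of matrices, the appeal to surjectivity of the
symplectic representation, and the second argument. General abelian actions are
studied in \cite{Ed}, and groups of prime order are counted in \cite{Har,Ll}.
Totally ramified actions are described as orbits of subgroups under
$\Sigma_{r}$ in \cite{HR}.

Our tools are borrowed. The transvection argument is classical
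\cite[Chapter III]{Ar}, and twists are used on a degenerate form in a similar
spirit in \cite[Lemma 8.4]{LV}. Averaging the number of invariant subspaces,
and discarding zero coordinates by a subtraction, are familiar from the
enumeration of linear codes \cite{FK,Fr,Hou,Wi}. Lemma \ref{lm-birk} is due to
Birkhoff \cite{Bi}. What we contribute is the shorter route and the resulting
formula for surface actions, which we have not seen elsewhere.

\section{Reduction of classification to linear algebra}

\subsection{Actions and kernels}

Actions are faithful and preserve orientation. Two of them are
\emph{equivalent} if their images are conjugate by an orientation preserving
homeomorphism. As in \cite{BW}, we start from the standard fact that for
$\sigma\geq2$ the equivalence classes of finite group actions on $S$ correspond
bijectively to the conjugacy classes of finite subgroups of
$\mathcal{M}_{\sigma}$ \cite{Ke,Br}. From now on we work with actions and allow
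every genus, since the two parts of an action may have genus $0$ or $1$.

Let $G=\Fp^{w}$ act on $S$. The quotient $T=S/G$ has some genus $\rho$, and
$S\rightarrow T$ is branched over a set $\mathcal{B}=\{Q_{1},\ldots,Q_{r}\}$.
Point stabilizers are cyclic, so every branching order is $p$. The
\emph{signature} is written $(\rho:p^{r})$, and the Riemann--Hurwitz formula
gives
\begin{equation}
\sigma=1+p^{w}(\rho-1)+\tfrac{1}{2}rp^{w-1}(p-1). \label{eq-RH}
\end{equation}
The action is \emph{unramified} if $r=0$ and \emph{totally ramified} if
$\rho=0$.

Put $H=H_{1}(T-\mathcal{B};\Fp)$. Then $H=W\oplus R$, where $W$ has the usual
basis $\alpha_{1},\ldots,\alpha_{\rho},\beta_{1},\ldots,\beta_{\rho}$ coming
from the handles, and $R$ is spanned by the positively oriented loops
$\gamma_{1},\ldots,\gamma_{r}$ about the punctures, with the single relation
$\sum\gamma_{j}=0$. The intersection form $x\cdot y$ is alternating, its
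radical is $R$, and the $\alpha_{i},\beta_{i}$ are a symplectic basis of $W$.
For a subspace $K\subseteq H$, let $\rk K$ be the rank of the form restricted
to $K$.

The monodromy of the action is a linear surjection $\eta:H\rightarrow G$ with
all $\eta(\gamma_{j})\neq0$. The matrix with columns
$\eta(\alpha_{i}),\eta(\beta_{i}),\eta(\gamma_{j})$ is its \emph{generating
vector}. Call a subspace of $H$ \emph{admissible} if it contains no
$\gamma_{j}$. Call two subspaces \emph{equivalent} if an orientation preserving
homeomorphism of the pair $(T,\mathcal{B})$ carries one to the other.

\begin{proposition}
The assignment $\eta\mapsto\ker\eta$ is a bijection from the classes of actions
of $\Fp^{w}$ with signature $(\rho:p^{r})$ to the classes of admissible
subspaces of codimension $w$ in $H$.
\end{proposition}

\begin{proof}
This is covering space theory. The preimage of an admissible $K$ in
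$\pi_{1}(T-\mathcal{B})$ defines a regular cover with group $H/K$. Filling in
the punctures gives an action with the required signature, and every action is
recovered from its kernel in this way. A homeomorphism conjugating two actions
descends to $(T,\mathcal{B})$ and matches the kernels. Conversely, a
homeomorphism matching the kernels lifts to the covers, extends over the
punctures, and conjugates one deck group to the other.
\end{proof}

\subsection{Dehn twists}

We use two basic facts about curves \cite[Propositions 6.2 and 6.3]{FM}. Every
primitive class in $H_{1}(T;\mathbb{Z})$ is represented by an oriented simple
closed curve. The Dehn twist about a simple closed curve $\delta$ acts on
homology by $x\mapsto x\pm(x\cdot\delta)\delta$, with the sign fixed by
convention. The second fact is a computation in an annulus about $\delta$, so
it holds on $T-\mathcal{B}$ as well.

\begin{lemma}
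\label{lm-twist}For $c\in H-R$ and $n\in\Fp$, the transvection
$x\mapsto x+n(x\cdot c)c$ is induced by a power of a Dehn twist of
$T-\mathcal{B}$.
\end{lemma}

\begin{proof}
The image of $c$ in $H_{1}(T;\Fp)=H/R$ is non-zero. Lift it to an integral
class and divide by the greatest common divisor of the coordinates, which is
prime to $p$. Representing the result by a curve, we get a non-separating
simple closed curve $\delta$ in $T$, missing $\mathcal{B}$, whose class lies in
$\lambda c+R$ for some $\lambda\neq0$.

Since $T-\delta$ is connected, each $Q_{j}$ can be joined to either side of
$\delta$ by an arc missing the other punctures. Pushing $\delta$ along the arc
and across $Q_{j}$ keeps it simple and non-separating, and adds $\gamma_{j}$ or
$-\gamma_{j}$ to its class according to the side. After finitely many pushes
the class is $\lambda c$. The $k$th power of the twist is then
$x\mapsto x\pm k\lambda^{2}(x\cdot c)c$, and we choose $k$ with
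$\pm k\lambda^{2}=n$.
\end{proof}

\begin{lemma}
\label{lm-witt}Let $R\subseteq E\subseteq H$ be a subspace, and let
$f:E\rightarrow H$ be an injective linear map that preserves the form and fixes
$R$ pointwise. Then $f$ is induced by a product of Dehn twists and their
inverses.
\end{lemma}

\begin{proof}
Suppose that $f$ is the identity on a subspace $F$ with
$R\subseteq F\subsetneq E$. Choose $y\in E-F$ and put $x=f(y)$. It is enough to
find a product of twists fixing $F$ pointwise and sending $x$ to $y$, for
composing $f$ with it enlarges $F$. The hypotheses on $f$ give $x\notin F$ and
$y-x\in F^{\perp}$.

If $x\cdot y\neq0$, use Lemma \ref{lm-twist} with $c=y-x$ and
$n=(x\cdot y)^{-1}$. Here $c\notin R$ because $x\cdot c\neq0$.

Suppose $x\cdot y=0$. Since $F$ contains the radical, $F^{\perp\perp}=F$, so
neither $x$ nor $y$ is orthogonal to all of $F^{\perp}$. No vector space is the
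union of two proper subspaces, so some $s\in F^{\perp}$ has $x\cdot s\neq0$ and
$s\cdot y\neq0$. The first case now takes $x$ to $x+s$, and then $x+s$ to $y$.
\end{proof}

\subsection{The splitting theorem}

\begin{proposition}
\label{pr-inv}Subspaces $K,K^{\prime}\subseteq H$ of equal dimension are
equivalent if and only if $\rk K=\rk K^{\prime}$ and some permutation of the
$\gamma_{j}$ carries $K\cap R$ onto $K^{\prime}\cap R$.
\end{proposition}

\begin{proof}
An orientation preserving homeomorphism preserves the form and permutes the
$\gamma_{j}$, so the conditions are necessary. Assume they hold. Every
permutation is realized by half twists in a disc containing $\mathcal{B}$, so
we may suppose $K\cap R=K^{\prime}\cap R=N$. Write $K=N\oplus L$ and
$K^{\prime}=N\oplus L^{\prime}$. The alternating spaces $L$ and $L^{\prime}$
have the same dimension and rank, so there is an isometry
$L\rightarrow L^{\prime}$. Together with the identity of $R$ it gives a map
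$R\oplus L\rightarrow R\oplus L^{\prime}$ taking $K$ to $K^{\prime}$. Apply
Lemma \ref{lm-witt} to this map.
\end{proof}

\begin{theorem}
\label{th-split}For an action of $\Fp^{w}$ with signature $(\rho:p^{r})$ there
are unique integers $u,v$ with $u+v=w$ such that its class has a generating
vector
\[
\begin{bmatrix}
X^{h} & 0\\
0 & X^{e}
\end{bmatrix},
\]
where $X^{h}$ is $u\times2\rho$ of rank $u$ and $X^{e}$ is $v\times r$ of rank
$v$. We have $0\leq u\leq2\rho$, and $1\leq v<r$ unless $r=v=0$. Two generating
vectors of this shape define equivalent actions if and only if their blocks
$X^{h}$ define equivalent actions with signature $(\rho:-)$ and their blocks
$X^{e}$ define equivalent actions with signature $(0:p^{r})$.
\end{theorem}

\begin{proof}
Let $K$ be the kernel of the monodromy, let $N=K\cap R$, and let $U$ be the
projection of $K$ to $W$ along $R$. The projection preserves the form, so $K$
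and $U\oplus N$ have the same dimension, the same rank, and the same
intersection with $R$. They are equivalent by Proposition \ref{pr-inv}. Bases
of $W/U$ and $R/N$ now give a generating vector of the stated shape. The bounds
follow from $\dim W=2\rho$ and, for $r>0$, from $\dim R=r-1$ and
$\gamma_{1}\notin N$.

Conversely, any vector of this shape has kernel $U\oplus N$, where
$U\subseteq W$ and $N\subseteq R$ are the kernels of its blocks. By Proposition
\ref{pr-inv}, the $\Sigma_{r}$-orbit of $N$ and the number $\rk U$ form a
complete invariant of its class. In particular the class determines
$v=\dim R/N$ and $u=w-v$. The same proposition with $r=0$ says that $\rk U$ is
a complete invariant of the action defined by $X^{h}$. With $\rho=0$ it says
that the orbit of $N$ is a complete invariant of the action defined by $X^{e}$.
\end{proof}

Let $h_{u}(\rho)$ be the number of classes of actions of $\Fp^{u}$ with
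signature $(\rho:-)$, and $e_{v}(r)$ the number for $\Fp^{v}$ with signature
$(0:p^{r})$. The trivial group is allowed, so $h_{0}(\rho)=e_{0}(0)=1$. Any two
blocks can be combined into a generating vector, which gives the following.

\begin{corollary}
\label{cor-count}There are $\sum_{u=0}^{w}h_{u}(\rho)\,e_{w-u}(r)$ classes of
actions of $\Fp^{w}$ with signature $(\rho:p^{r})$.
\end{corollary}

\section{The unramified case\label{sec-unram}}

Here $H=W$, and it remains only to list the possible ranks. Let
$\omega_{1},\ldots,\omega_{u}$ be a basis of $\Fp^{u}$.

\begin{theorem}
\label{th-unram}Each action of $\Fp^{u}$ with signature $(\rho:-)$ is
equivalent to exactly one of the actions $\eta_{\kappa}$, for integers
$u/2\leq\kappa\leq\min(\rho,u)$, given by
\[
\eta_{\kappa}(\alpha_{i})=\omega_{i}\quad(i\leq\kappa),\qquad
\eta_{\kappa}(\beta_{i})=\omega_{\kappa+i}\quad(i\leq u-\kappa),
\]
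with the remaining $\alpha_{i},\beta_{i}$ sent to $0$.
\end{theorem}

\begin{proof}
Let $U$ be the kernel. Its rank is even, say $2(\rho-\kappa)$ with
$\kappa\leq\rho$. The radical $U\cap U^{\perp}$ then has dimension $2\kappa-u$.
This lies between $0$ and $\dim U^{\perp}=u$, so $u/2\leq\kappa\leq u$. For
$\kappa$ in the stated range, $\ker\eta_{\kappa}$ is spanned by the
$\alpha_{i}$ with $i>\kappa$ and the $\beta_{i}$ with $i>u-\kappa$, and so has
rank $2(\rho-\kappa)$. Apply Proposition \ref{pr-inv}.
\end{proof}

\begin{corollary}
\label{cor-h}For $0\leq u\leq2\rho$ we have
$h_{u}(\rho)=1+\lfloor\min(u,2\rho-u)/2\rfloor$, and $h_{u}(\rho)=0$ for
$u>2\rho$.
\end{corollary}

\begin{remark}
When $\rho<u<2\rho$ and $u$ is even, the number printed in
\cite[Corollary 11]{BW} is smaller by one. The list in \cite[Theorem 3.1]{BW}
agrees with the count above.
\end{remark}

\section{The totally ramified case\label{sec-ram}}

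Now $H=R=\Fp^{r}/\langle\mathbf{1}\rangle$, where $\mathbf{1}=(1,\ldots,1)$. By
Proposition \ref{pr-inv}, $e_{v}(r)$ is the number of $\Sigma_{r}$-orbits of
admissible subspaces of codimension $v$.

\subsection{Averaging over permutations}

For $\pi\in\Sigma_{r}$ define
\[
I_{\pi}(z)=\sum_{N\subseteq R,\ \pi N=N}z^{\codim N},\qquad
A_{r}(z)=\frac{1}{r!}\sum_{\pi\in\Sigma_{r}}I_{\pi}(z),
\]
where the first sum runs over all invariant subspaces, admissible or not. Set
$A_{0}=1$ and $A_{-1}=0$.

\begin{proposition}
\label{pr-avg}For every prime $p$ and every $r\geq0$,
\[
\sum_{v}e_{v}(r)z^{v}=A_{r}(z)-A_{r-1}(z).
\]
\end{proposition}

\begin{proof}
The case $r=0$ is trivial. By Burnside's lemma, the coefficient of $z^{v}$ in
$A_{r}$ counts the orbits of all subspaces $N$ of codimension $v$. Taking the
images of the $\gamma_{j}$ in $R/N$ identifies these orbits with the
$GL(v,\Fp)$-classes of unordered $r$-tuples that span $\Fp^{v}$ and have sum
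zero. The inadmissible orbits are the classes of tuples containing $0$.
Deleting one zero matches these bijectively with the classes counted by
$A_{r-1}$.
\end{proof}

To evaluate $I_{\pi}$, let $\pi$ have cycle lengths $\ell_{1},\ldots,\ell_{s}$
and let an indeterminate $t$ act as $\pi$. Then
\begin{equation}
\Fp^{r}\cong\bigoplus_{i=1}^{s}\Fp[t]/(t^{\ell_{i}}-1), \label{eq-module}
\end{equation}
and the invariant subspaces of $R$ are its $\Fp[t]$-submodules. A submodule is
a direct sum of submodules of the primary components, chosen independently, so
$I_{\pi}$ is a product with one factor for each component. Recall that if
$p\nmid d$, the cyclotomic polynomial $\Phi_{d}$ is, modulo $p$, a product of
$\varphi(d)/o_{d}$ distinct irreducibles of degree $o_{d}$. Here $o_{d}$ is the
order of $p$ modulo $d$, and $\varphi$ is Euler's function.

\subsection{Non-singular primes}

The Gaussian coefficient $\qb{m}{j}$ is the polynomial in $q$ counting the
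subspaces of $\mathbb{F}_{q}^{m}$ of dimension $j$, or equally of codimension
$j$. Put $P_{m}(q,z)=\sum_{j}\qb{m}{j}z^{j}$.

\begin{theorem}
\label{th-large}Suppose $p>r\geq1$. Let $m(\pi,d)$ be the number of cycles of
$\pi$ whose length is divisible by $d$, reduced by one when $d=1$. Then
\[
I_{\pi}(z)=\prod_{d=1}^{r}P_{m(\pi,d)}(p^{o_{d}},z^{o_{d}})^{\varphi(d)/o_{d}}.
\]
Hence, for fixed $v$ and $r$, the number $e_{v}(r)$ is a polynomial in $p$ on
the primes $p>r$ in each residue class modulo $\mathrm{lcm}(1,\ldots,r)$.
\end{theorem}

\begin{proof}
Each $t^{\ell_{i}}-1=\prod_{d\mid\ell_{i}}\Phi_{d}$ is square free modulo $p$,
and $\mathbf{1}$ lies in the $(t-1)$-component. By (\ref{eq-module}), the
component of $R$ belonging to an irreducible factor of $\Phi_{d}$ is therefore
a vector space of dimension $m(\pi,d)$ over the field with $p^{o_{d}}$
elements. Its submodules are its subspaces over that field, which gives the
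formula. The last statement follows from Proposition \ref{pr-avg}, because
$o_{d}$ depends only on $p$ modulo $d$.
\end{proof}

\subsection{Singular primes}

When $p\leq r$ the components need not be vector spaces, but their submodules
are still easy to count. Let $\psi\in\Fp[t]$ be irreducible and let
$q=p^{\deg\psi}$. The \emph{type} of a finite module $M$ killed by a power of
$\psi$ is the non-increasing sequence $\mathbf{m}=(m_{1},m_{2},\ldots)$, where
$m_{k}=\dim_{\mathbb{F}_{q}}\psi^{k-1}M/\psi^{k}M$.

\begin{lemma}[Birkhoff]
\label{lm-birk}The types of the submodules of $M$ are the non-increasing
sequences $\mathbf{n}$ with $0\leq n_{k}\leq m_{k}$. The number of submodules
of type $\mathbf{n}$ is
\[
B_{\mathbf{m},\mathbf{n}}(q)=\prod_{k\geq1}q^{n_{k+1}(m_{k}-n_{k})}
\qb{m_{k}-n_{k+1}}{n_{k}-n_{k+1}}.
\]
\end{lemma}

\begin{proof}
We use induction on $|M|$, the case $M=0$ being clear. If $N$ has type
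$\mathbf{n}$, then $N^{\prime}=\psi N$ is a submodule of $\psi M$ of type
$(n_{2},n_{3},\ldots)$. The factors with $k\geq2$ count the choices for
$N^{\prime}$. Fix one, and let $V=\{a\in M:\psi a\in N^{\prime}\}$.
Multiplication by $\psi$ maps $V$ onto $N^{\prime}$ with kernel of order
$|M/\psi M|=q^{m_{1}}$. So $V/N^{\prime}$ is an $\mathbb{F}_{q}$-space of
dimension $m_{1}$, and $\psi$ maps it onto the $n_{2}$-dimensional space
$N^{\prime}/\psi N^{\prime}$. Call the kernel $V_{0}$.

The submodules $N$ of type $\mathbf{n}$ with $\psi N=N^{\prime}$ correspond to
the $n_{1}$-dimensional subspaces $Y=N/N^{\prime}$ of $V/N^{\prime}$ that still
map onto $N^{\prime}/\psi N^{\prime}$. To specify $Y$, first choose
$Y_{0}=Y\cap V_{0}$, in $\qb{m_{1}-n_{2}}{n_{1}-n_{2}}$ ways. Then choose a
complement to $V_{0}/Y_{0}$ in $(V/N^{\prime})/Y_{0}$, in
$q^{n_{2}(m_{1}-n_{1})}$ ways. This gives the factor with $k=1$.
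\end{proof}

Accordingly, put
$P_{\mathbf{m}}(q,z)=\sum_{\mathbf{n}}B_{\mathbf{m},\mathbf{n}}(q)
z^{\sum_{k}(m_{k}-n_{k})}$. For $\mathbf{m}=(m,0,0,\ldots)$ this is
$P_{m}(q,z)$.

\begin{theorem}
\label{th-all}Let $p$ be any prime and $r\geq1$. Let $\ell_{i}^{\prime}$ be the
largest power of $p$ dividing $\ell_{i}$, and $\mu=\min_{i}\ell_{i}^{\prime}$.
For $p\nmid d$, let the $k$th term of $\mathbf{m}(\pi,d)$ be the number of $i$
with $d\mid\ell_{i}$ and $\ell_{i}^{\prime}\geq k$, reduced by one when
$(d,k)=(1,\mu)$. Then
\[
I_{\pi}(z)=\prod_{d\leq r,\ p\nmid d}
P_{\mathbf{m}(\pi,d)}(p^{o_{d}},z^{o_{d}})^{\varphi(d)/o_{d}}.
\]
\end{theorem}

\begin{proof}
An irreducible factor of $\Phi_{d}$ occurs in $t^{\ell_{i}}-1$ with
multiplicity $\ell_{i}^{\prime}$ if $d\mid\ell_{i}$, and does not occur
otherwise. So the unreduced sequences are the types of the components of
(\ref{eq-module}). Passing to $R$ affects only the $(t-1)$-component $M$. In
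the $i$th summand $\mathbf{1}$ is $(t^{\ell_{i}}-1)/(t-1)$, which is a multiple
of $(t-1)^{k}$ in that summand exactly when $k<\ell_{i}^{\prime}$. Thus
$\mathbf{1}\in(t-1)^{k}M$ exactly when $k<\mu$. Dividing by $\mathbf{1}$ lowers
$\dim(t-1)^{k}M$ by one for these $k$ and for no others, and hence lowers only
the $\mu$th term of the type, by one. Now apply Lemma \ref{lm-birk} to each
component.
\end{proof}

Corollaries \ref{cor-count} and \ref{cor-h} and Proposition \ref{pr-avg}
complete the enumeration.

\begin{corollary}
For $\sigma\geq2$ and $w\geq1$, the number of conjugacy classes of subgroups of
$\mathcal{M}_{\sigma}$ isomorphic to $\Fp^{w}$ is the coefficient of $z^{w}$ in
\[
\sum_{(\rho,r)}\bigl(A_{r}(z)-A_{r-1}(z)\bigr)\sum_{u=0}^{2\rho}
\Bigl(1+\Bigl\lfloor\frac{\min(u,2\rho-u)}{2}\Bigr\rfloor\Bigr)z^{u}.
\]
The outer sum runs over the non-negative integer solutions of (\ref{eq-RH}),
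and $A_{r}$ is the average of the products in Theorem \ref{th-all}.
\end{corollary}

\section{Low genus examples}

We first recover the formulas tabulated in \cite{BW}, and then treat a singular
prime. Write $g_{m}=P_{m}(p,z)$. For $d=3,4$, let $b_{d}$ be $2$ if
$p\equiv1\pmod d$ and $0$ otherwise, and put $\epsilon_{d}=1+b_{d}z+z^{2}$.

\begin{example}
For $p>3$, Theorem \ref{th-large} gives the following table.
\begin{center}
Table 5.1 Three and four branch points\\[3pt]
\begin{tabular}{|c||c|c|c||c|c|c|c|c|}\hline
cycle type & $1^{3}$ & $2\,1$ & $3$ & $1^{4}$ & $2\,1^{2}$ & $2^{2}$ & $3\,1$ & $4$\\\hline
class size & $1$ & $3$ & $2$ & $1$ & $6$ & $3$ & $8$ & $6$\\\hline
$I_{\pi}$ & $g_{2}$ & $g_{1}^{2}$ & $\epsilon_{3}$ & $g_{3}$ & $g_{1}g_{2}$ &
$g_{1}g_{2}$ & $g_{1}\epsilon_{3}$ & $g_{1}\epsilon_{4}$\\\hline
\end{tabular}
\end{center}
We have $A_{2}=1+z$, and averaging the table gives
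\begin{align*}
A_{3}&=1+\tfrac{1}{6}(p+7+2b_{3})z+z^{2},\\
A_{4}&=1+\tfrac{1}{24}(p^{2}+10p+33+8b_{3}+6b_{4})(z+z^{2})+z^{3}.
\end{align*}
Subtracting, we find $e_{2}(3)=e_{3}(4)=1$ and
\begin{align*}
e_{1}(3)&=\tfrac{1}{6}(p+1+2b_{3}),\\
e_{1}(4)&=\tfrac{1}{24}(p^{2}+6p+5+6b_{4}),\\
e_{2}(4)&=\tfrac{1}{24}(p^{2}+10p+9+8b_{3}+6b_{4}).
\end{align*}
These are all the entries with $p>3$ in \cite[Table 5.1]{BW}.
\end{example}

\begin{example}
Take $G=\mathbb{F}_{5}^{2}$ and $\sigma=26$. The signatures allowed by
(\ref{eq-RH}) are $(2:-)$ and $(0:5^{5})$. The first contributes $h_{2}(2)=2$.
For the second we use Theorem \ref{th-all}, with $b_{3}=0$ and $b_{4}=2$. A
$5$-cycle has $\mathbf{m}(\pi,1)=(1,1,1,1,0,\ldots)$.
\begin{center}
Table 5.2 Five branch points, $p=5$\\[3pt]
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
cycle type & $1^{5}$ & $2\,1^{3}$ & $2^{2}1$ & $3\,1^{2}$ & $3\,2$ & $4\,1$ & $5$\\\hline
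class size & $1$ & $10$ & $15$ & $20$ & $20$ & $30$ & $24$\\\hline
$I_{\pi}$ & $g_{4}$ & $g_{1}g_{3}$ & $g_{2}^{2}$ & $g_{2}\epsilon_{3}$ &
$g_{1}^{2}\epsilon_{3}$ & $g_{1}^{2}\epsilon_{4}$ & $1+z+\cdots+z^{4}$\\\hline
coefficient of $z^{2}$ & $806$ & $62$ & $38$ & $2$ & $2$ & $6$ & $1$\\\hline
\end{tabular}
\end{center}
The coefficient of $z^{2}$ is $2280/120=19$ in $A_{5}$ and $5$ in $A_{4}$, so
$e_{2}(5)=14$. Thus $\mathcal{M}_{26}$ has $16$ conjugacy classes of subgroups
isomorphic to $G$. The first example of \cite[Section 5]{BW} reaches a
different total because it uses the signature $(1:5^{3})$, which belongs to
genus $31$.
\end{example}

\end{document}
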